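\documentclass[prl,aps,twocolumn]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Counting gap and stability of reservoir-induced Thouless pumps in interacting open chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The winding of the many-body polarization has been proposed as a topological invariant for steady states of open chains, but it has been established only for Gaussian states. We prove it for interacting chains that have a counting gap, meaning that the generating function of the total particle number has no zeros near the unit circle. Suppose a Liouvillian of free fermions or of decoupled spin clusters has a damping gap and a counting gap. Then every finite-range perturbation below a size-independent strength leaves the winding unchanged, with no symmetry required. For matrix product density operators with a counting gap, the winding is a Chern number at any interaction strength. For those with a sharp particle number, it survives loss up to a probability of exactly $1/2$. Without a counting gap the proposal can fail: we solve a gapped, particle-hole symmetric chain whose winding grows linearly with its length.
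\end{abstract}

\maketitle

\paragraph{Introduction.—}
A Thouless pump moves an integer number of particles per cycle, and this integer survives disorder and interactions while the energy gap stays open \cite{Thouless}. It is also the winding number of Resta's many-body polarization \cite{Resta}. Linzner, Wawer, Grusdt and Fleischhauer \cite{LWGF} proposed this winding as an invariant for steady states of interacting open chains, assuming integer mean filling and sub-extensive number fluctuations. They tested its robustness numerically on 2 and 16 unit cells. They left open what marks a topological singularity when the state is not Gaussian.

The Gaussian case is now well understood. Bardyn \emph{et al.} \cite{EGP} showed that the polarization converges to a Zak phase when the purity gap \cite{Bardyn13} is open, and several extensions have followed \cite{Gauss}. Less is known with interactions. For thermal states, Ref.~\cite{Unanyan} gives numerical evidence and a continuity argument at fixed size, and Ref.~\cite{HD} links interaction-induced transitions to Lee-Yang zeros. Closest in spirit to our approach, Huang, Pollmann and Diehl \cite{HPD} consider matrix product states with a finite Abelian symmetry. They show that a quantized flux response changes only when the gap of a symmetry-twisted transfer matrix closes. Stability theorems for Liouvillians \cite{Stability} control local observables and mixing times. They do not reach the polarization, which is the phase of an expectation value that is typically exponentially small in the system size.

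Here we identify a condition that takes the place of the purity gap. We prove that it protects the winding of non-Gaussian steady states against arbitrary weak local perturbations, uniformly in the system size. We then treat strongly correlated states, and show that the assumptions of Ref.~\cite{LWGF} alone are not sufficient. Proofs not given in the main text are in the Supplementary.

\paragraph{Classification scheme.—}
We consider a ring of $L$ unit cells, each with $n_c$ fermionic modes or spins $1/2$. The operator $\hat n_j$ counts the particles (or up spins) in cell $j$, and $\hat N=\sum_j\hat n_j$. Placing all sites of a cell at the same position, the polarization is
\begin{equation}
P_L=\frac{\im\ln Z_L}{2\pi},\quad Z_L=\langle\hat T\rangle,\quad \hat T=e^{i\sum_j\theta_j\hat n_j},
\end{equation}
with the twist $\theta_j=2\pi j/L$. If $Z_L\neq0$ on a closed loop in parameter space, we write $\nu_L$ for its winding number.

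\textbf{Definition.} A sequence of translation-invariant states has a \emph{counting gap} if, for some $\delta>0$ and all large $L$, the polynomial $\langle z^{\hat N}\rangle$ has no zeros in the annulus $|\ln|z||<\delta$.

This is a Lee-Yang condition on the distribution of one observable, and it needs no single-particle structure. For the Gaussian steady states below it has a simple form. Let $G(k)$ be the Bloch matrix of $\langle[\Psi,\Psi^\dagger]\rangle$, where $\Psi=(\hat c,\hat c^\dagger)$, and let the Pauli matrices $\tau_i$ act on this doublet. The counting gap is open exactly when
\begin{equation}
\operatorname{spec}\,[\tau_zG(k)]\cap i\mathbb R=\emptyset\quad\text{for all }k.\label{gauss}
\end{equation}
Without anomalous correlations $\tau_zG$ is Hermitian, and \eqref{gauss} is the purity gap.

\paragraph{Model.—}
We start from a translation-invariant, finite-range Liouvillian $\Li_0$ of Lindblad form, of one of two types.

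(F) Fermions with a quadratic Hamiltonian and linear jump operators. The single-particle damping matrix $X(k)$ has eigenvalues of positive real part for all $k$.

(S) Spins partitioned into identical decoupled clusters, one per cell, with arbitrary interactions inside a cluster. The cluster Liouvillian has a simple zero eigenvalue with steady state $\sigma$, and its other eigenvalues have negative real part.

A \emph{perturbation} of range $r$ is a sum $\V=\sum_j\V_j$ for which $\Li_0+\V$ is of Lindblad form. Each $\V_j$ is a difference of two Lindblad generators on the cells $j,\dots,j+r-1$. The \emph{strength} is $g=\max_j\|\V_j\|$, in any fixed norm on the finite-dimensional space of such terms. For fermions, states and Hamiltonians are parity even and jump operators have definite parity. Interactions, random potentials, dephasing, unbalanced loss and two-body loss are all admitted.

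Our main example is the fermion chain of Ref.~\cite{LWGF}. It has $n_c=2$, the Hamiltonian $\Omega\hat N$ with $\Omega\neq0$, and the jump operators
\begin{multline}
\sqrt{\Gamma(1+\varepsilon)}\,\bigl[(1-\lambda)(\hat c_{1,j}^\dagger+\hat c_{2,j})\\
+(1+\lambda)(\hat c_{1,j}-\hat c_{2,j}^\dagger)\bigr].\label{jump}
\end{multline}
A second set of jump operators follows by $\varepsilon\to-\varepsilon$ and $\hat c_{1,j}\to\hat c_{1,j+1}$. Here $\lambda,\varepsilon\in[-1,1]$. We also include loss and gain on every site, with equal rates $\gamma_\parallel\ge0$.

\paragraph{Robustness.—}
Our main result is the following.

\textbf{Theorem 1.} \emph{Let $\Li_0$ be of type (F) or (S), with a counting gap, and fix $r$. There are $g_0,c>0$ and $L_0$ such that the following hold for all $L\geq L_0$ and all perturbations of range $r$ and strength $g\le g_0$.}

\emph{(a) The steady state of $\Li_0+\V$ is unique, and}
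\begin{equation}
Z_L=Z_L^0\,e^{F_L}\neq0,\qquad |F_L|\le cgL .
\end{equation}
\emph{Here $Z_L^0$ belongs to $\Li_0$, and $F_L$ is continuous in $\V$.}

\emph{(b) If the $\V_j$ are translates of one fixed term, the counting gap stays open, $|\im F_L|\le cg$, and $\im F_L$ converges as $L\to\infty$.}

Thus $|Z_L|$ may change by an exponential factor but never passes through zero. In case (b) the polarization moves only by $O(g)$, and its shift has a thermodynamic limit. If the inversion $j\to-j$ is a symmetry of $\Li_0$ and $\V$, then $Z_L$ is real. The symmetry protected value $P_L\in\{0,1/2\}$ is then unchanged.

\textbf{Corollary 1.} \emph{Let $\Li_0(t)$ be a loop of Liouvillians as in Theorem 1, with local terms of range $r$ that are continuous in $t$. There are $g_1>0$, $L_1$ and an integer $\nu$ such that $\Li_0(t)+\V(t)$ has $\nu_L=\nu$ for all $L\ge L_1$ and every continuous loop of range-$r$ perturbations of strength at most $g_1$.}

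\emph{Proof.} By compactness we can cover the loop by finitely many arcs on which $\Li_0(t)-\Li_0(t_i)$ has strength below $g_0(t_i)/2$. Put $g_1=\min_ig_0(t_i)/2$. By (a), $Z_L$ is continuous and nonzero along the homotopy $\Li_0(t)+s\V(t)$, $0\le s\le1$, so $\nu_L$ does not depend on $\V$. For $\V=0$, $2\pi\nu_L$ is a finite sum of differences of $\im F_L$, one for each arc. It converges by (b), so the integer $\nu_L$ is eventually constant. $\square$

The same covering argument shows that $\nu$ is invariant under homotopies of $\Li_0(t)$ within this class.

\paragraph{Winding of the polarization.—}
For the chain \eqref{jump} the hypotheses can be checked at all parameters.

\textbf{Proposition 1.} \emph{For every $\gamma_\parallel\geq0$ the chain is of type (F) and has a counting gap at all $(\lambda,\varepsilon)\neq(0,0)$. Every loop that encircles the origin once has $|\nu|=1$.}

By Corollary 1 this winding persists, for all large $L$, under any combination of weak local perturbations. This proves the robustness seen numerically for the fermion chain in Ref.~\cite{LWGF}. It also removes the requirement of particle-hole symmetry imposed there.

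\paragraph{Strongly correlated states.—}
The counting gap is not tied to weak coupling. Consider a matrix product density operator (MPDO)
\begin{equation}
\rho_L\propto\sum_{\mathbf s,\mathbf s'}\tr\bigl(B^{s_1s_1'}\cdots B^{s_Ls_L'}\bigr)\,|\mathbf s\rangle\langle\mathbf s'|,
\end{equation}
where the sum is positive for all $L$ and $s$ labels the occupation patterns of a cell, with $n(s)$ particles. Define $E(z)=\sum_sz^{n(s)}B^{ss}$. We call an eigenvalue \emph{dominant} if it is simple, nonzero and strictly largest in modulus. We assume that $E(1)$ has the dominant eigenvalue $1$, which expresses short-range correlations.

\textbf{Theorem 2.} \emph{The counting gap is open if and only if $E(z)$ has a dominant eigenvalue $\Lambda(z)$ at every point of the unit circle. In that case, let $\bar n$ be the winding number of $\Lambda$, and let $\tilde\psi,\psi$ be smooth periodic left and right eigenvectors with $\tilde\psi\psi=1$. Then}
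\begin{equation}
\frac{Z_L}{\prod_j|\Lambda(e^{i\theta_j})|}=(-1)^{\bar n(L+1)}\,e^{\oint\tilde\psi\,d\psi}\,\bigl[1+O(L^{-1})\bigr].\label{mpdo}
\end{equation}
\emph{For a smooth loop of such tensors and all large $L$, $\nu_L$ is the winding number of the holonomy $e^{\oint\tilde\psi\,d\psi}$. Up to orientation, this is the Chern number of the line bundle spanned by $\psi$.}

The integer $\bar n$ takes over the role of the filling, and $\langle\hat N\rangle/L$ need not be an integer. The first statement is an instance of the Beraha-Kahane-Weiss mechanism \cite{BKW}. The holonomy is a spatial analogue of the geometric phase in counting statistics \cite{SN}.

Now let $\hat N=\bar nL$ be sharp, as in a number-conserving injective matrix product state. Independently, empty each occupied site with probability $p_\downarrow$ and fill each empty site with probability $p_\uparrow$.

\textbf{Corollary 2.} \emph{For $p_\downarrow,p_\uparrow<1/2$ the polarization changes only by $O(1/L)$, and $\nu$ is unchanged. If one probability lies above $1/2$ and the other below, $\nu=0$. If both lie above, $\nu$ changes sign.}

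\emph{Proof.} The noise replaces $E(z)$ by
\[
(1-p_\uparrow+p_\uparrow z)^{n_c}E(\zeta),\qquad \zeta=\frac{p_\downarrow+(1-p_\downarrow)z}{1-p_\uparrow+p_\uparrow z}.
\]
We have $\tr E(\zeta)^L=\zeta^{\bar nL}\tr E(1)^L$ for all $L$, so $\zeta^{\bar n}$ is dominant for every $\zeta\neq0$. Hence $\tilde\psi\,d\psi$ is a holomorphic, and therefore flat, connection on $\mathbb C\setminus\{0\}$. Its holonomy is raised to the power of the winding number of $\zeta(z)$, which is $1$, $0$ and $-1$ in the three cases. In the first case $\bar n$ is also unchanged. Now apply Theorem 2. $\square$

Pure loss therefore destroys a nontrivial pump of this kind exactly at the half-life, however strongly the particles interact. Balanced loss and gain do not destroy it at any finite time.

\paragraph{Topological singularity.—}
Suppose a loop can be contracted within the types (F), (S), or among the MPDOs above. If the counting gap stays open during the contraction, then $\nu=0$. In these classes a nonzero winding thus forces the counting gap to close. We now show that the winding can lose its meaning when the gap is closed on the loop itself.

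Take two spins per cell, and pair site 2 of cell $j$ with site 1 of cell $j+1$. Let a reservoir reset each pair at rate $\Gamma$ to the state
\begin{gather*}
\sigma=p\,|00\rangle\langle00|+p\,|11\rangle\langle11|+|\varphi\rangle\langle\varphi|,\\
|\varphi\rangle=\sqrt{\tfrac{1-2p-d}{2}}\,|10\rangle+\sqrt{\tfrac{1-2p+d}{2}}\,|01\rangle,
\end{gather*}
with parameters in the rectangle $1/8\le p\le1/\pi$, $|d|\le1/4$.

All assumptions of Ref.~\cite{LWGF} hold. The steady state $\sigma^{\otimes L}$ is unique, and it is invariant under particle-hole exchange combined with bond inversion. It has $\langle\hat N\rangle=L$ and variance $2pL$. Both candidate gaps examined in Ref.~\cite{LWGF} stay open: the damping gap equals $\Gamma$, and the largest eigenvalue of the state is nondegenerate because $1-2p>p$. However,
\[
\langle z^{\hat N}\rangle=[p+(1-2p)z+pz^2]^L
\]
has zeros on the unit circle for all $p\ge1/4$.

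\textbf{Proposition 2.} \emph{On the boundary of the rectangle, $Z_L\neq0$ for all $L\ge3$, and}
\begin{equation}
|\nu_L|=\frac L\pi\arccos\Bigl(\frac\pi2-1\Bigr)+O(1).
\end{equation}

\emph{Proof.} Put $\beta_j=\pi(2j+1)/L$ and
\[
u=\frac{(1-2p)\cos(\pi/L)+id\sin(\pi/L)}{2p}.
\]
Pair $j$ contributes the factor $2p\,e^{i\beta_j}(u+\cos\beta_j)$ to $Z_L$, so
\[
Z_L=(-2p)^L\prod_{j=1}^L(u+\cos\beta_j).
\]
Along the boundary, $u$ crosses the real axis exactly twice: at $3\cos(\pi/L)>1$ and at $u_*=(\pi/2-1)\cos(\pi/L)$. The number $u_*$ is transcendental, so it differs from every $-\cos\beta_j$, and $Z_L\ne0$. Therefore $|\nu_L|$ is the number of $j$ with $-\cos\beta_j>u_*$, which gives the claim. $\square$

\paragraph{Summary.—}
With a counting gap, the polarization winding is a size-independent invariant in an open neighborhood of free-fermion and cluster Liouvillians. The same holds for short-range correlated MPDOs at any coupling. Without it, the winding can be extensive even though the damping gap is open.

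We have not optimized the threshold $g_0$, and we do not claim that the counting gap is necessary in every model. The spin chain of Ref.~\cite{LWGF} is of neither type (F) nor (S) at general parameters, and we make no claim about it. Whether the counting gap suffices for all rapidly mixing chains remains open.

\section{Supplementary}

\paragraph{Grassmann representation.—}
Below, $c$ denotes constants that depend only on $\Li_0$ and $r$. We encode a state in an even element $\chi$, with constant term $1$, of a Grassmann algebra with generators $\eta_a$ and left derivatives $\partial_a$. Each cell carries the same finite number of indices $a$. Ordered products over a set $S$ are written $\eta_S$ and $\partial_S$. We establish two properties for both types of chain.

First, the generators take the form
\begin{equation}
\Li_0=-\N+\tfrac12\eta^TY\eta,\qquad \V=\sum_{I\neq\emptyset,\,J}v_{IJ}\,\eta_I\partial_J,\label{rep}
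\end{equation}
with $\N=\sum_{ab}\eta_aX_{ab}\partial_b$ and $\operatorname{Re}\operatorname{spec}X(k)>0$. The operator $\V$ is even and of finite range, with $|v_{IJ}|\le cg$ and $|I|+|J|\le n_0$ for a constant $n_0$. The unperturbed steady state is $e^{W_0}$, where $W_0=\frac12\eta^TG\eta$ solves $\N W_0=\frac12\eta^TY\eta$.

Second, $\langle\hat T\rangle=\T(\chi)$ for a nonzero linear functional $\T$. For any even $U$ without constant term, $\M(f)=\T(fe^{W_0+U})$ obeys the Schwinger-Dyson equations
\begin{equation}
\M(\eta_af)=\sum_bC_{ab}\,\M\bigl(\partial_bf+(\partial_bU)f\bigr).\label{SD}
\end{equation}
The matrix $C=C_\theta$ depends on the twist but not on $U$. We write $C_\alpha$ when all $\theta_j$ are replaced by one angle $\alpha$.

\emph{Type (F).} Take Majorana operators with $\{\hat w_a,\hat w_b\}=2\delta_{ab}$ and set $\chi=\sum_S\langle\hat w_S\rangle\eta_S$. Pair $\eta_S$ with $\hat w_S$ as dual bases, and let $e_a$ and $i_a$ be the transposes of $\partial_a$ and $\eta_a$. Left multiplication by $\hat w_a$ is $e_a+i_a$. Right multiplication is $\pm(e_a-i_a)$ on even and odd operators, respectively.

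On even observables, each local term of the adjoint Liouvillian is thus an even polynomial in the local $e_a,i_a$. It annihilates the identity. Hence, with the $i_a$ ordered to the right, every monomial contains some $i_a$. Transposing gives \eqref{rep}. The covariance matrix obeys $\dot G=-XG-GX^T+Y$, so $X$ is the damping matrix.

Next, $\hat w_a\hat T=\hat T\sum_bR_{ab}\hat w_b$, where $R=R_\theta$ rotates the Majorana pairs in cell $j$ by $\theta_j$. Let $\T(f)$ be the pairing of $f$ with $\hat T$. Since $\hat T$ is even, this relation reads
\[
\sum_b(1+R)_{ab}\T(\eta_bf)=\sum_b(R-1)_{ab}\T(\partial_bf).
\]
Replace $f$ by $fe^{W_0+U}$ and use $\partial_bW_0=(G\eta)_b$. Whenever $A_\theta$ is invertible, this gives \eqref{SD} with
\begin{equation}
C_\theta=A_\theta^{-1}(R_\theta-1),\qquad A_\theta=1+G+R_\theta(1-G).
\end{equation}

For $z=e^{i\alpha}$, Wick's theorem gives \cite{Klich}
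\[
\langle z^{\hat N}\rangle^2=z^{n_cL}\prod_{k\in2\pi\mathbb Z_L/L}\det\tfrac12A_\alpha(k).
\]
Here $G(k)$ is independent of $L$ and analytic near the real axis. If $\det A_\alpha(k)$ has no zero at real $\alpha,k$, compactness gives a counting gap. If it vanishes at real $(\alpha_0,k_0)$, Hurwitz's theorem gives zeros $\alpha_L\to\alpha_0$ at allowed momenta $k_L\to k_0$, and there is no gap. (The determinant does not vanish identically in $\alpha$, because $A_0=2$.) In the basis $\Psi$,
\[
A_\alpha=2e^{i\alpha\tau_z/2}\bigl[\cos\tfrac\alpha2-i\sin\tfrac\alpha2\,\tau_zG\bigr],
\]
which proves the criterion \eqref{gauss}.

\emph{Type (S).} Choose a basis $1,\hat O_1,\hat O_2,\dots$ of cluster operators with $\tr\sigma\hat O_a=0$. Give cluster $j$ the generators $\eta_{j,0},\eta_{j,1},\dots$, and put $\xi_{j,a}=\eta_{j,0}\eta_{j,a}$ for $a\ge1$. These elements commute, and $\xi_{j,a}\xi_{j,b}=0$. Let $\chi$ have the coefficient $\langle\prod_j\hat O_{j,a_j}\rangle$ in front of $\prod_j\xi_{j,a_j}$, for every set of clusters.

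In one cluster, $\partial_t\langle\hat O_a\rangle=-\sum_bX'_{ab}\langle\hat O_b\rangle$, with $\operatorname{Re}\operatorname{spec}X'\geq2\gamma'>0$. On the algebra of the $\xi$'s, $\Li_0$ therefore acts as $-\N$ with the cluster block $X=\gamma'\oplus(X'-\gamma')$. Here $Y=G=0$. Extend $\V_j$ by zero to the other monomials of the clusters it touches. The result is an even local operator. By trace preservation its output has no constant term, so it has the form \eqref{rep}.

Write the factor of $\hat T$ on cluster $j$ as $t_{j,0}+\sum_at_{j,a}\hat O_a$. The counting gap says that $t_{j,0}\neq0$ for constant twists near the real axis. By continuity this also holds for $\theta_j=2\pi j/L$ at large $L$. Let $C$ be antisymmetric and block diagonal, with $C_{(j,0),(j,a)}=t_{j,a}/t_{j,0}$ as its only independent entries. Define $\T(\eta_S)=\operatorname{Pf}(C_S)\prod_jt_{j,0}$, where $C_S$ is the submatrix on $S$. Then $\T(\chi)=\langle\hat T\rangle$, and the expansion of a Pfaffian along a row gives \eqref{SD}.

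\paragraph{Steady state.—}
Let $\dd(S)$ be one plus the diameter of $S$, measured in cells. For overlapping sets, $\dd(S\cup S')\le\dd(S)\dd(S')$. For a matrix $M$, let $\|M\|$ be the largest row or column sum of $|M_{ab}|\dd(a,b)^2$. For $f=\sum_{|S|=n}f_S\eta_S$, put
\[
|f|=\sup_a\sum_{S\ni a}|f_S|\,\dd(S)^2 .
\]
A linear substitution of the generators with matrix $M$ multiplies $|f|$ by at most $\|M\|^n$. To see this, write $f$ as an antisymmetric kernel and transform one argument at a time.

The operator $e^{-t\N}$ is such a substitution, with $M=e^{-tX}$. The spectral condition on $X(k)$ persists in a complex strip around the real axis. Hence $\|e^{-tX}\|\le ce^{-2\gamma t}$ for some $\gamma>0$, uniformly in $L$. Fix $\tau$ with $\|e^{-\tau X}\|\le e^{-\gamma\tau}$, and define
\[
|f|_*=\sup_{t\ge0}e^{n\gamma t}|e^{-t\N}f|\ \ge|f| .
\]
By the choice of $\tau$, the supremum can be restricted to $t\le\tau$. Also $|e^{-s\N}f|_*\le e^{-n\gamma s}|f|_*$, and integration over $s$ gives
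\begin{equation}
|\N^{-1}f|_*\le\frac{|f|_*}{n\gamma}.\label{gain}
\end{equation}
For even $f$ without constant term, with homogeneous parts $f_n$, set $\|f\|_h=\sum_nh^n|f_n|_*$. The matrix $G$ decays exponentially, so $\|W_0\|_h$ is bounded uniformly in $L$.

The next lemma adapts the exponential ansatz of Kirkwood and Thomas \cite{KT} to steady states.

\textbf{Lemma 1.} \emph{Fix $h\ge1$. For $g$ below an $L$-independent threshold, the steady state is unique and equals $e^{W_0+U}$. Here $U$ is continuous in $\V$, and $\|U\|_h\le c_hg\le1/2$.}

\emph{Proof.} Since $\N$ is a derivation, $e^{W_0+U}$ is stationary exactly when
\begin{equation}
U=\N^{-1}\Phi(W_0+U),\qquad\Phi(W)=e^{-W}\V e^{W}.\label{fix}
\end{equation}
We have $\Phi(W)=\sum_{k\le n_0}\Phi_k(W,\dots,W)/k!$, where
\[
\Phi_k(W^1,\dots,W^k)=[\cdots[\V,W^1],\dots,W^k]\,1 .
\]
This is the sum of $\pm v_{IJ}\eta_I\prod_i\partial_{J_i}W^i$ over $I$, $J$ and the ordered partitions of $J$ into $k$ nonempty sets $J_i$.

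Take $W^i$ homogeneous of degree $n_i$, and fix $|I|$ and $|J|$. A monomial of the output has the index set $S=I\cup\bigcup_i(S_i\setminus J_i)$ with $S_i\supset J_i$. Its degree is $n=|I|-|J|+\sum_in_i$, and $\dd(S)\le\dd(I\cup J)\prod_i\dd(S_i)$. Put
\[
\|v\|=\sup_a\sum_{I\cup J\ni a}|v_{IJ}|\,\dd(I\cup J)^2\le cg .
\]
Now fix $a\in S$.

If $a\in I$, we sum over each $S_i$, which contains a given element of $J$, and then over $I,J$. This gives at most $c\|v\|\prod_i|W^i|$.

If $a\in S_i$, we first sum over the other sets $S_{i'}$. We then sum over those $I,J$ for which $J$ meets $S_i$, which costs $n_i\|v\|$, and finally over $S_i\ni a$.

Since $1+\sum_in_i\le(1+n_0)n$, we obtain
\begin{equation}
|\Phi_k(W^1,\dots,W^k)|\le c\,n\,\|v\|\prod_i|W^i|.\label{vertex}
\end{equation}

The map $e^{-t\N}$ is an algebra automorphism. Applying it to $\Phi_k$ replaces $W^i$ by $e^{-t\N}W^i$ and $\V$ by $e^{-t\N}\V e^{t\N}$. The latter arises from $\V$ by linear substitutions of the $\eta$'s and the $\partial$'s with the matrices $e^{\mp tX}$. For $t\le\tau$ it has the same degrees as $\V$ and still satisfies $\|v\|\le cg$. Moreover $e^{n\gamma t}\le c\prod_ie^{n_i\gamma t}$. Hence \eqref{vertex} also holds with $|\cdot|_*$ in place of $|\cdot|$.

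The factor $n$ in \eqref{vertex} is cancelled by \eqref{gain}, and $h^n\le h^{n_0}\prod_ih^{n_i}$. Summing over degrees,
\[
\|\N^{-1}\Phi_k(W^1,\dots,W^k)\|_h\le c_hg\prod_i\|W^i\|_h .
\]
For small $g$, the right side of \eqref{fix} is therefore a uniform contraction of the ball $\|U\|_h\le1$ into the ball of radius $c_hg\le1/2$. It has a unique fixed point, which is continuous in $\V$. This part of the proof applies equally to formal series on the infinite chain.

On a ring, let $\chi=e^{W_0+U}$ and let $\chi'$ be any even stationary element with constant term $1$. Then $\chi+s(\chi'-\chi)$ is stationary. For small $s$, its logarithm minus $W_0$ lies in the unit ball and solves \eqref{fix}. Hence $\chi'=\chi$. A physical steady state exists in finite dimension, so it equals $\chi$. $\square$

\paragraph{Twist.—}
\textbf{Lemma 2.} \emph{There is $\kappa\ge1$ such that $\|C_\theta\|\le\kappa$ for large $L$, and $\|C_\alpha\|\le\kappa$ for $\alpha$ in a strip around the real axis. For each cell $j$, the matrix $D=L(C_\theta-C_{\theta_j})$ satisfies}
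\[
\sum_b|D_{ab}|\,\dd(a,b)\le c\,\dd(a,j).
\]
\emph{Let $L\to\infty$ with $\theta_j\to\alpha$, and count cells from $j$. Then the entries of $C_\theta$, $C_{\theta_j}$ and $D$ converge to limits that depend only on $\alpha$.}

\emph{Proof.} For type (S), each block of $C$ is a smooth periodic function of the angles in one cluster, and all claims follow.

For type (F), $A_\alpha(k)^{-1}$ is analytic near real $\alpha,k$ by \eqref{gauss}. Thus $A_\alpha^{-1}$ decays exponentially, uniformly in $\alpha$ and $L$. Write $\theta_a$ for the angle of the cell containing $a$, and put $Q_{ab}=(A_{\theta_b}^{-1})_{ab}$. Row $a$ of $A_\theta$ equals row $a$ of $A_{\theta_a}$. Therefore
\[
(A_\theta Q-1)_{ab}=\bigl[(A_{\theta_a}-A_{\theta_b})A_{\theta_b}^{-1}\bigr]_{ab}.
\]
This decays exponentially and carries a factor $O(\dd(a,b)/L)$. Hence $A_\theta$ is invertible for large $L$, and $\|A_\theta^{-1}-Q\|\le c/L$. This gives the bounds on $C$ and its convergence. Finally,
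\[
D=A_\theta^{-1}\,L(R_\theta-R_{\theta_j})\,\bigl[1-(1-G)C_{\theta_j}\bigr].
\]
In cell $j+x$ the middle factor is bounded by $c|x|$ and tends to $2\pi x\,\partial_\alpha R_\alpha$. The claims on $D$ follow. $\square$

From now on $h=2\sqrt\kappa$, and $g_0$ is the threshold of Lemma 1. We solve \eqref{SD} in the manner of the Kirkwood-Salsburg equations \cite{KS}.

\textbf{Lemma 3.} \emph{If $\|C\|\le\kappa$ and $\|U\|_h\le1$, then $\M(1)\neq0$. The functional $m=\M/\M(1)$ obeys $|m(\eta_S)|\le h^{|S|}$.}

\emph{Proof.} Put $\mu=\max_S|\M(\eta_S)|h^{-|S|}$. Since $\T\ne0$ and $e^{W_0+U}$ is invertible, $\mu>0$. For nonempty $S$, write $\eta_S=\eta_af$. Each $\partial_bf$ is zero or a single monomial, so \eqref{SD} gives
\begin{equation}
|\M(\eta_S)|h^{-|S|}\le\frac{\kappa}{h^2}\bigl(1+\|U\|_h\bigr)\mu\le\frac\mu2 .\label{contract}
\end{equation}
The maximum is thus attained at $S=\emptyset$, that is, $\mu=|\M(1)|$. $\square$

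\emph{Proof of Theorem 1(a).} Apply Lemma 3 to $sU$, $0\le s\le1$, and call the normalized functional $m_{s,\theta}$. Then $\T(e^{W_0+sU})$ never vanishes, and its logarithmic derivative in $s$ is $m_{s,\theta}(U)$. Hence $Z_L=Z_L^0e^{F_L}\ne0$, with
\begin{equation}
F_L=\int_0^1m_{s,\theta}(U)\,ds .\label{F}
\end{equation}
This is continuous in $\V$, and $|F_L|\le\sum_S|U_S|h^{|S|}\le cgL$. $\square$

\paragraph{Thermodynamic limit.—}
We now prove Theorem 1(b). Lemma 3 also applies to constant complex twists in the strip of Lemma 2, so the counting gap stays open. By uniqueness, $U$ is translation invariant. Write $U=\sum_jU^j$, where $U^j$ contains each term $U_S\eta_S$ weighted by the fraction of $S$ that lies in cell $j$.

Let $F(\alpha)$ be \eqref{F} for a constant real twist $\alpha$. It is continuous and $2\pi$-periodic, and $F(0)=0$ because $C_0=0$. Its exponential is a ratio of two characteristic functions of $\hat N$. Therefore $F(-\alpha)=\overline{F(\alpha)}$. The set of angles $\theta_j$ is symmetric under $\alpha\to-\alpha$ modulo $2\pi$, so
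\[
\sum_j\int_0^1m_{s,\theta_j}(U^j)\,ds=\frac1L\sum_jF(\theta_j)
\]
is real. Subtracting this sum from \eqref{F} gives
\begin{equation}
\im F_L=\frac1L\sum_j\int_0^1\im\Delta_{s,j}(U^j)\,ds,\label{imF}
\end{equation}
where $\Delta_{s,j}=L(m_{s,\theta}-m_{s,\theta_j})$.

Choose one $a\in S$ for every nonempty $S$, and abbreviate \eqref{SD} as $m=K_Cm$. The operator $K_C$ is linear in $C$, so
\begin{equation}
\Delta=K_{C_\theta}\Delta+K_D\,m_{s,\theta_j},\qquad\Delta(1)=0.\label{delta}
\end{equation}
We use the norm $\sup_S|\Delta(\eta_S)|\,h^{-|S|}/\dd(S\cup j)$. A term of \eqref{SD} that involves $C_{ab}$ and $U_{S'}$ increases $\dd(S\cup j)$ by at most the factor $\dd(a,b)\dd(S')$. Our norms of $C$ and $U$ absorb this factor. As in \eqref{contract}, $K_{C_\theta}$ then has norm at most $1/2$. By Lemmas 2 and 3 the last term of \eqref{delta} has norm at most $c$. Hence
\[
|\Delta_{s,j}(\eta_S)|\le c\,h^{|S|}\dd(S\cup j).
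\]
It follows that $|\Delta_{s,j}(U^j)|\le cg$, and so $|\im F_L|\le cg$.

For convergence, let $L\to\infty$ with $\theta_j\to\alpha$, and count cells from $j$. By the uniform bounds, every subsequence has a further subsequence along which all coefficients of $U$, $m_{s,\theta_j}$ and $\Delta_{s,j}$ converge. We show that the limits are unique.

Each coefficient of the equation $\N U=\Phi(W_0+U)$ involves finitely many coefficients of $U$. The limit of $U$ therefore solves this equation on the infinite chain. By Fatou's lemma it lies in the unit ball, so it is the unique fixed point of Lemma 1.

The sums in \eqref{SD}, in \eqref{delta} and in $\Delta_{s,j}(U^j)$ need at most one power of $\dd$ for $C$ and $U$, and none for $D$. Our bounds provide one more power in each case. Only finitely many sets of bounded diameter contain a given index, so these sums have uniformly small tails, and we may pass to the limit in them. The limits of $m$ and $\Delta$ thus solve the infinite-chain versions of \eqref{SD} and \eqref{delta}, with the same bounds. These equations are contractions, so their solutions are unique.

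Consequently $\Delta_{s,j}(U^j)$ converges to a function of $s$ and $\alpha$. By bounded convergence, \eqref{imF} has a limit. $\square$

\paragraph{Fermion chain.—}
We prove Proposition 1. Write the jump operators as $\ell^\dagger\Psi$ and their adjoints as $\tilde\ell^\dagger\Psi$. Put $M=\sum\ell\ell^\dagger$ and $\tilde M=\sum\tilde\ell\tilde\ell^\dagger$. The covariance matrix obeys the standard equation \cite{Bardyn13,EP}
\[
\dot G=-i\Omega[\tau_z,G]-\tfrac12\{M+\tilde M,G\}+M-\tilde M .
\]
Let the Pauli matrices $\sigma_i$ act on the two sites of a cell, and define
\begin{gather*}
\Gamma'=4\Gamma(1+\lambda^2),\quad\omega=\Omega/\Gamma',\quad\mu=1+2\gamma_\parallel/\Gamma',\\
\cos\phi=\frac{2\lambda}{1+\lambda^2},\qquad\sin\phi=\frac{1-\lambda^2}{1+\lambda^2}.
\end{gather*}
Summing the two sets of reservoirs multiplies the matrix elements between the sites by $\frac12[1+\varepsilon+(1-\varepsilon)e^{\pm ik}]$. A rotation about $\sigma_z$ removes the phase of this factor. Its modulus is $\varrho=(\cos^2\frac k2+\varepsilon^2\sin^2\frac k2)^{1/2}\le1$. Inserting \eqref{jump} then gives
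\begin{align*}
M+\tilde M&=\Gamma'(\mu+\tau_x\,\mathbf a\cdot\boldsymbol\sigma),\\
M-\tilde M&=\Gamma'(\tau_z\,\mathbf b\cdot\boldsymbol\sigma+\varrho\,\tau_y\sigma_y),
\end{align*}
with $\mathbf a=(-\varrho\cos\phi,0,\sin\phi)$ and $\mathbf b=(\varrho\sin\phi,0,\cos\phi)$.

The damping matrix $i\Omega\tau_z+\frac12(M+\tilde M)$ has the eigenvalues $\frac{\Gamma'}2\bigl(\mu\pm\sqrt{|\mathbf a|^2-4\omega^2}\bigr)$. Their real parts are positive, because $|\mathbf a|\le1\le\mu$ and $\omega\ne0$. The chain is thus of type (F).

The ansatz $G=\tau_z\,\mathbf g\cdot\boldsymbol\sigma+(x\tau_x+y\tau_y)\sigma_y$, with $g_y=0$, turns $\dot G=0$ into
\begin{gather*}
\mu\mathbf g=\mathbf b+y\,\mathbf a\times\mathbf e_y,\qquad \mu x=-2\omega y,\\
\mu y-2\omega x+(\mathbf a\times\mathbf g)_y=\varrho .
\end{gather*}
With $\beta=(\mu^2+4\omega^2)^{1/2}>\mu$, the solution is
\begin{gather*}
y=\frac{\varrho(\mu-1)}{\beta^2-|\mathbf a|^2},\qquad \mu\sqrt{x^2+y^2}=\beta y,\\
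\mu\mathbf g=\bigl((\varrho-y)\sin\phi,\ 0,\ (1-\varrho y)\cos\phi\bigr).
\end{gather*}
Since $(\tau_zG)^2=|\mathbf g|^2-x^2-y^2$, condition \eqref{gauss} requires $\mu|\mathbf g|>\beta y$.

For $\varrho>0$ we have $(1+\beta)y\le\varrho(\mu-1)/(\beta-1)<\varrho$. Also $1-\varrho y\ge\varrho-y$. Hence $\mu|\mathbf g|\ge\varrho-y>\beta y$. For $\varrho=0$, which requires $\varepsilon=0$, we have $y=0$ and $\mu|\mathbf g|=|\cos\phi|$. This is positive unless $\lambda=0$. The counting gap is therefore open away from the origin.

By homotopy invariance it suffices to compute $\nu$ at $\gamma_\parallel=0$ on the boundary of the square. There $G=\tau_z\,\mathbf b\cdot\boldsymbol\sigma$ describes the dimer states found in Ref.~\cite{LWGF}. On the sides $\varepsilon=1$ and $\lambda=\pm1$, each cell holds exactly one particle, so $Z_L=(-1)^{L+1}$. On the side $\varepsilon=-1$, one particle is shared between cells $j$ and $j+1$. It is found in the latter with probability $p=(1-\cos\phi)/2$, so
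\[
Z_L=(-1)^{L+1}\bigl(1-p+p\,e^{2\pi i/L}\bigr)^L .
\]
As $\lambda$ runs from $1$ to $-1$, $p$ runs from $0$ to $1$, and for $L\geq3$ the phase advances by $2\pi$. Thus $|\nu|=1$. $\square$

\paragraph{Matrix product density operators.—}
We prove Theorem 2. Note that $\langle z^{\hat N}\rangle=\tr E(z)^L/\tr E(1)^L$. If there is a dominant eigenvalue on the unit circle, it persists in an annulus. There $\tr E^L=\Lambda^L[1+O(q^L)]$ with $q<1$, so the counting gap is open.

Conversely, assume a counting gap. On the strip $|\im\alpha|<\delta$, define $\Lambda_L=[\tr E(e^{i\alpha})^L]^{1/L}$ with $\Lambda_L(0)>0$. These analytic functions are locally bounded. Near $\alpha=0$ they converge to the dominant eigenvalue. By the theorems of Vitali and Hurwitz, they converge on the whole strip to an analytic function $\Lambda$ without zeros. By the identity theorem, $\Lambda$ is an eigenvalue everywhere. Its modulus is $\limsup_L|\tr E^L|^{1/L}$, which is the spectral radius.

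Divide the characteristic polynomial of $E/\Lambda$ by its factor $x-1$. The quotient is monic, with analytic coefficients. The largest modulus of its roots is the spectral radius of an analytic companion matrix, and is therefore subharmonic \cite{Vesentini}. It is at most $1$ everywhere and smaller than $1$ at $\alpha=0$. By the maximum principle it is smaller than $1$ on the whole strip. So $\Lambda$ is dominant, and in particular periodic in $\alpha$.

To derive \eqref{mpdo}, complete $\psi(\alpha)$ by a basis of $\ker\tilde\psi(\alpha)$ to a smooth periodic frame $\Xi(\alpha)$. This is possible because complex vector bundles over a circle are trivial. Then $\Xi^{-1}E\,\Xi=\Lambda\,(1\oplus Q)$, where $Q$ has spectral radius below $1$. Using the index $j$ for values at $\theta_j$,
\[
\tr\prod_jE_j=\prod_j\Lambda_j\ \tr\prod_j\bigl[(1\oplus Q_j)\,\Xi_j^{-1}\Xi_{j+1}\bigr].
\]
Each bracket has the diagonal blocks $\tilde\psi_j\psi_{j+1}$ and $Q_j+O(1/L)$. Its off-diagonal blocks are $O(1/L)$.

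By compactness there is $n_1$ with $\|Q(\alpha)^{n_1}\|\le1/4$ for all $\alpha$, in operator norm. Since $Q$ varies slowly with $j$, a product of $n$ consecutive lower diagonal blocks is $O(q^n)$, with $q<1$.

Now expand the trace in cyclic sequences of blocks. The sequence that stays in the upper block gives
\[
\prod_j\tilde\psi_j\psi_{j+1}=e^{\oint\tilde\psi\,d\psi}\,[1+O(1/L)].
\]
The sequence that stays in the lower block gives $O(q^L)$. An excursion of length $n$ into the lower block has relative weight $O(L^{-2}q^n)$, and it has $L$ possible starting points. All sequences with $k\geq1$ excursions therefore contribute at most $(\mathrm{const}/L)^k$. Their total is $O(1/L)$.

It remains to find the phase of $\prod_j\Lambda_j$. The traces $\tr E(z)^L$ are polynomials with real coefficients, so $\Lambda(\bar z)=\overline{\Lambda(z)}$. Hence $\Lambda(e^{i\alpha})=e^{i\bar n\alpha+f(\alpha)}$, with $f$ periodic and $f(-\alpha)=\overline{f(\alpha)}$. Then $\sum_jf(\theta_j)$ is real, and $\prod_je^{i\bar n\theta_j}=(-1)^{\bar n(L+1)}$. Together with $\tr E(1)^L=1+O(q^L)$, this proves \eqref{mpdo}.

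On a smooth loop of tensors, $\bar n$ is constant and the errors are uniform by compactness. So $\nu_L$ is the winding number of the holonomy for large $L$. For a connection on a line bundle over a torus, this winding number is the first Chern number, up to orientation. $\square$

\begin{thebibliography}{99}
\bibitem{Thouless} D. J. Thouless, Phys. Rev. B \textbf{27}, 6083 (1983); Q. Niu and D. J. Thouless, J. Phys. A \textbf{17}, 2453 (1984).
\bibitem{Resta} R. Resta, Phys. Rev. Lett. \textbf{80}, 1800 (1998).
\bibitem{LWGF} D. Linzner, L. Wawer, F. Grusdt, and M. Fleischhauer, arXiv:1605.00756.
\bibitem{EGP} C.-E. Bardyn, L. Wawer, A. Altland, M. Fleischhauer, and S. Diehl, Phys. Rev. X \textbf{8}, 011035 (2018).
\bibitem{Bardyn13} C.-E. Bardyn \emph{et al.}, New J. Phys. \textbf{15}, 085001 (2013).
\bibitem{Gauss} P. Molignini and N. R. Cooper, Phys. Rev. Res. \textbf{5}, 023004 (2023); Z.-M. Huang and S. Diehl, arXiv:2401.10993; G. D. Dinc, A. Schnell, and A. M. Martin, arXiv:2604.25248.
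\bibitem{Unanyan} R. Unanyan, M. Kiefer-Emmanouilidis, and M. Fleischhauer, arXiv:1906.11553.
\bibitem{HD} Z.-M. Huang and S. Diehl, arXiv:2407.04779.
\bibitem{HPD} Z.-M. Huang, F. Pollmann, and S. Diehl, arXiv:2611.20159.
\bibitem{Stability} T. S. Cubitt, A. Lucia, S. Michalakis, and D. P\'erez-Garc\'ia, Commun. Math. Phys. \textbf{337}, 1275 (2015); L. Bertini, A. De Sole, G. Posta, and C. Presilla, arXiv:2402.15488; J. A. Monta\~n\`a-L\'opez, B. Roos, S. Stengele, \'A. Capel, and R. Trivedi, arXiv:2609.36016.
\bibitem{BKW} S. Beraha, J. Kahane, and N. J. Weiss, Proc. Natl. Acad. Sci. USA \textbf{72}, 4209 (1975); A. D. Sokal, Combin. Probab. Comput. \textbf{13}, 221 (2004).
\bibitem{SN} N. A. Sinitsyn and I. Nemenman, Europhys. Lett. \textbf{77}, 58001 (2007).
\bibitem{Klich} I. Klich, J. Stat. Mech. P11006 (2014).
\bibitem{KT} J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. \textbf{88}, 569 (1983); N. Datta and T. Kennedy, J. Stat. Phys. \textbf{108}, 373 (2002).
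\bibitem{KS} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results} (Benjamin, 1969). For a related use of integration by parts for fermions, see J. Feldman, H. Kn\"orrer, and E. Trubowitz, Commun. Math. Phys. \textbf{195}, 465 (1998).
\bibitem{EP} J. Eisert and T. Prosen, arXiv:1012.5013.
\bibitem{Vesentini} E. Vesentini, Boll. Unione Mat. Ital. (4) \textbf{1}, 427 (1968).
\end{thebibliography}
\end{document}
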